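\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\mmG}{\mathcal{G}}
\newcommand{\mmA}{\mathcal{A}}
\newcommand{\mmB}{\mathcal{B}}
\newcommand{\mmP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Spanning trees determine the maximal multistability of phosphorylation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A protein that is modified at several sites by a kinase and a phosphatase can have several stable steady states. How many it can have depends on the order in which the sites are modified and on the processivity of the enzymes. We determine the maximal number under mass-action kinetics, for arbitrary order and arbitrary processivity.

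Elimination of the enzymes and the intermediates leaves a reduced reaction network, which is a digraph with kinase edges and phosphatase edges. Let $\Lambda$ be the difference between the largest and the smallest number of kinase edges in a rooted spanning tree of this digraph. We prove that the original network has at most $2\Lambda-1$ steady states for given total amounts, that at most $\Lambda$ of them are exponentially stable, and that every network attains both bounds. In particular, a protein with $n$ sites that are modified in any order can have $2^n-1$ stable steady states. For the reduced network itself the maximal number of steady states is $2\lfloor\Lambda/2\rfloor+1$.
\end{abstract}

\section{Introduction}

Multisite phosphorylation lets a cell store information: for the same amounts of protein and enzymes, several distributions of the phosphoforms can be stable \cite{MHK,TG}. It is therefore a basic problem to decide which mechanisms allow this, and how many steady states they can sustain \cite{CS18}.

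Most rigorous results concern mechanisms in which the sites are modified in a fixed order. The sequential distributive network with $n$ sites has at most $2n-1$ steady states \cite{WS}, and it can have $\lfloor n/2\rfloor+1$ stable ones \cite{FRW}. A protein with $n$ sites has, however, up to $2^n$ phosphoforms. These can be connected in a great many ways, and an enzyme may modify several sites in one encounter.

S\'aez, Wiuf and Feliu \cite{SWF} showed that linear elimination of the enzymes and the intermediates turns any such mechanism into a \emph{reduced reaction network} on the phosphoforms. The purpose of this paper is to show that the reduced network determines the maximal number of steady states, and of stable steady states, of the \emph{original} mass-action system. No separation of time scales is assumed.

As an illustration, consider a protein with two sites that are modified one at a time and in either order. Each step has the form
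\[
S+X\rightleftharpoons Y\longrightarrow S'+X,
\]
where $X$ is the kinase $E$ or the phosphatase $F$, and $Y$ is an intermediate. The reduced network is
\begin{equation}\label{eq:twosite}
S_{00}\underset{F}{\overset{E}{\rightleftharpoons}}S_{10}\underset{F}{\overset{E}{\rightleftharpoons}}S_{11},
\qquad
S_{00}\underset{F}{\overset{E}{\rightleftharpoons}}S_{01}\underset{F}{\overset{E}{\rightleftharpoons}}S_{11}.
\end{equation}
It has a spanning tree rooted at $S_{11}$ with three kinase edges, and one rooted at $S_{00}$ with none. We call the difference, $\Lambda=3$, the \emph{spread} of the network.

Our main result, Theorem~\ref{thm:main}, states that the maximal number of steady states is $2\Lambda-1$ and the maximal number of stable ones is $\Lambda$. For \eqref{eq:twosite} these numbers are five and three. For $n$ sites modified in any order they are
\[
2^{n+1}-3\qquad\text{and}\qquad 2^n-1 .
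\]
Thus one kinase and one phosphatase can maintain almost as many stable states as the protein has phosphoforms. The theorem also shows that multistationarity and bistability are equivalent for these networks, and that they are possible exactly when some phosphoform is a substrate of both enzymes (Corollary~\ref{cor:bistable}).

The paper is organised as follows. Section~\ref{sec:prelim} defines the networks, and Section~\ref{sec:elim} expresses their steady states through spanning trees. Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:reduced} the corresponding result for the reduced network. Sections~\ref{sec:previous} and~\ref{sec:examples} discuss earlier work and $n$-site mechanisms. The proofs are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $\mmP_d$ for the space of real polynomials in $u$ of degree at most $d$.

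\paragraph{Graphs and matrices.}
A spanning tree of a digraph is \textbf{rooted} at $i$ if $i$ has no outgoing edge in the tree and every other node has exactly one. The set of these trees is denoted by $\Theta(i)$.

A real matrix is \textbf{Hurwitz} if its eigenvalues have negative real part, and \textbf{Metzler} if its off-diagonal entries are nonnegative. For a Metzler matrix $A$ the following are equivalent \cite[Chapter 6]{BP}: $A$ is Hurwitz; $-A$ has a nonnegative inverse; there is a positive vector $v$ such that $Av$ is negative.

\paragraph{Phosphorylation networks.}
The species are two enzymes $E$ and $F$, \textbf{forms} $S_1,\dots,S_N$ with $N\ge2$, and a finite set of \textbf{intermediates} for each enzyme. The reactions have mass-action kinetics with positive rate constants and are of the types
\[
S_i+X\rightleftharpoons Y,\qquad Y\longrightarrow Y',\qquad Y\longrightarrow S_j+X,
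\]
where $X\in\{E,F\}$ and $Y,Y'$ are intermediates of $X$. Every intermediate is assumed to lie on a path
\begin{equation}\label{eq:path}
S_i+X\longrightarrow Y\longrightarrow\cdots\longrightarrow Y'\longrightarrow S_j+X
\end{equation}
whose inner nodes are intermediates. This is a post-translational modification network in the sense of \cite[Section 8]{SWF}. Its reduced network is the digraph $\mmG$ on $\{1,\dots,N\}$ that has an \textbf{$X$-edge} $i\to j$ whenever $i\ne j$ and there is a path \eqref{eq:path}.

\begin{definition}\label{def:net}
The network is a \textbf{phosphorylation network} if
\begin{enumerate}[(i)]
\item $\mmG$ is strongly connected;
\item there are \textbf{heights} $H_1,\dots,H_N\in\R$ that increase strictly along every $E$-edge and decrease strictly along every $F$-edge;
\item if $S_i$ binds $X$, then $i$ is the source of an $X$-edge.
\end{enumerate}
\end{definition}

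The number of phosphate groups is a height. Condition (iii) says that an enzyme only binds forms that it can modify. We let $I_X$ be the set of $i$ such that $S_i$ binds $X$. The forms with index in $C=I_E\cap I_F$ are called \textbf{contested}.

\paragraph{Steady states.}
Let $e,f,s_i,z_Y$ be the concentrations of $E,F,S_i,Y$, and let $z_E,z_F$ be the total concentrations of the intermediates of $E$ and $F$. Since $\mmG$ is connected, a minimal set of conservation laws is
\[
T_E=e+z_E,\qquad T_F=f+z_F,\qquad T_S=\sum_i s_i+z_E+z_F .
\]
Steady states are always nonnegative, and are counted for fixed rate constants and fixed positive total amounts $T_E,T_F,T_S$. A steady state is \textbf{nondegenerate} if the Jacobian, restricted to the stoichiometric subspace, is invertible. It is \textbf{stable} if this restriction is Hurwitz.

\section{Elimination of variables}\label{sec:elim}

We first change parameters. For $i\in I_X$, let $k_i^X$ be the sum of the rate constants of the reactions with reactant $S_i+X$. For an intermediate $Y$, let $1/\theta_Y$ be the corresponding sum. The \textbf{branching probability} of a reaction is its rate constant divided by the sum belonging to its reactant. Choosing rate constants amounts to choosing, independently, the $k_i^X$, the \textbf{holding times} $\theta_Y$ and the branching probabilities.

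Start at $S_i+X$ and follow reactions at random, according to the branching probabilities, until the enzyme is released. Let $p_{ij}^X$ be the probability that it is released together with $S_j$, and let $N_{iY}$ be the expected number of visits to $Y$. For $i\neq j$, we have $p^X_{ij}>0$ exactly when $i\to j$ is an $X$-edge. Put
\[
m_i^X=\sum_Y N_{iY}\theta_Y,\qquad h_i^X=\sum_j p_{ij}^X\,|H_j-H_i|,\qquad i\in I_X .
\]
These positive numbers are the mean duration of an encounter and its mean effect on the height. The following proposition holds for any heights and any branching probabilities.

\begin{proposition}[Durations]\label{prop:durations}
Every vector $m^X$ in some neighbourhood of $h^X$ is obtained from positive holding times, which can be chosen from a bounded set.
\end{proposition}

Multiplying the holding times of $X$ by a positive constant multiplies $m^X$ by the same constant.

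\begin{definition}
Let $n_+$ and $n_-$ be the largest and the smallest number of $E$-edges in a tree of $\Theta(1)\cup\dots\cup\Theta(N)$. The \textbf{spread} of the network is $\Lambda=n_+-n_-$. Throughout, $d=\Lambda-1$.
\end{definition}

Label an $E$-edge $i\to j$ of $\mmG$ by $uk_i^Ep_{ij}^E$ and an $F$-edge by $k_i^Fp_{ij}^F$. Let $\pi(\tau)$ be the product of the labels of a tree $\tau$, let $K=\prod_{i\in I_F}k_i^F\prod_{i\notin I_F}k_i^E$, and define
\[
t_i(u)=\frac{1}{Ku^{n_-}}\sum_{\tau\in\Theta(i)}\pi(\tau),\qquad
x_i(u)=k_i^Et_i(u),\qquad y_i(u)=\frac{k_i^Ft_i(u)}{u}.
\]
Here $k_i^X=0$ for $i\notin I_X$. For fixed branching probabilities, $x_i$ and $y_i$ depend only on the ratios
\[
\rho_i=k_i^E/k_i^F,\qquad i\in C,
\]
and $x_i=\rho_iuy_i$ for $i\in C$. Finally, put
\begin{equation}\label{eq:abcd}
\alpha=\sum_{i\in I_E}m_i^Ex_i,\qquad \beta=\sum_{i\in I_F}m_i^Fy_i,\qquad
\gamma=\sum_{i\notin I_F}\frac{x_i}{k_i^E},\qquad \delta=\sum_{i\in I_F}\frac{y_i}{k_i^F},
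\end{equation}
and $Q=\sum_it_i=\gamma+u\delta$. The polynomial $Q$ has degree $\Lambda$, and $Q(0)>0$.

\begin{proposition}[Elimination]\label{prop:elim}
\begin{enumerate}[(i)]
\item All steady states with positive total amounts are positive. They are parameterised by $(u,f,J)\in\R^3_{>0}$, with $e=uf$, $k_i^Ees_i=Jx_i(u)$ and $k_i^Ffs_i=Jy_i(u)$. The total amounts are
\begin{equation}\label{eq:totals}
T_E=uf+J\alpha,\qquad T_F=f+J\beta,\qquad T_S=J(\alpha+\beta)+\frac{JQ}{uf}.
\end{equation}
The nondegenerate steady states are the regular points of the map \eqref{eq:totals}.
\item The functions $x_i,y_i$ belong to $\mmP_d$ and have nonnegative coefficients. Moreover,
\begin{equation}\label{eq:omega}
\omega:=\sum_{i\in I_E}h_i^Ex_i=\sum_{i\in I_F}h_i^Fy_i .
\end{equation}
The polynomials $\omega,\alpha,\beta$ have degree exactly $d$, and $\omega,\alpha,\beta,\gamma$ are positive at $u=0$.
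\end{enumerate}
\end{proposition}

The next result shows that the spread measures the freedom available in the network, and not only a degree.

\begin{proposition}[Spanning property]\label{prop:span}
Fix the branching probabilities and assume $C\ne\emptyset$. For a dense set of $\rho\in\R^C_{>0}$, the polynomials $y_i$, $i\in I_F$, span $\mmP_d$.
\end{proposition}

\begin{example}
In \eqref{eq:twosite}, suppose that all encounters are productive with the same probability, and that the two sites of $S_{00}$, and of $S_{11}$, are chosen with equal probability. Up to a common factor,
\[
y_{10}=1+\rho_{01}u,\qquad y_{01}=1+\rho_{10}u,\qquad y_{11}=(\rho_{10}+\rho_{01})u+2\rho_{10}\rho_{01}u^2 .
\]
These polynomials span $\mmP_2$ if and only if $\rho_{10}\ne\rho_{01}$.
\end{example}

\section{The number of steady states}\label{sec:main}

We can now state the main result, which is proven in Subsections~\ref{sub:upper} and~\ref{sub:lower}.

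\begin{theorem}[{\bf Maximal multistability}]\label{thm:main}
Consider a phosphorylation network with spread $\Lambda$.
\begin{enumerate}[(i)]
\item For all rate constants and total amounts there are at most $2\Lambda-1$ steady states, and at most $\Lambda$ of them are stable.
\item There are rate constants and total amounts for which the network has exactly $2\Lambda-1$ steady states, of which $\Lambda$ are stable and $\Lambda-1$ are hyperbolic with one unstable direction. The branching probabilities can be prescribed arbitrarily.
\end{enumerate}
\end{theorem}

The idea behind (ii) is the following. By \eqref{eq:omega}, we can make $\alpha$, $\beta$ and $\delta$ proportional. If the kinase is saturated and $\gamma$ is negligible, this produces a whole curve of steady states. We then perturb $\beta$ and $\delta$ so that their first order effects cancel. At second order the steady state equation becomes
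\[
uR^2-\omega Z=0 .
\]
By Proposition~\ref{prop:span}, $R\in\mmP_d$ and $Z\in\mmP_{d+1}$ are arbitrary, subject to $Z(0)>0$. Extracting a square root modulo $\omega$, we can give this equation any $2d+1$ positive roots. To obtain stability, we adapt the heights to one contested form. The linearised dynamics transverse to the curve then behaves like a Markov chain.

\medskip
\noindent{\bf Procedure.} To find the maximal numbers for a given mechanism:
\begin{enumerate}[(1)]
\item Find the reduced network $\mmG$ and check Definition~\ref{def:net}.
\item Give the $E$-edges weight one and the $F$-edges weight zero. For each root, find spanning trees of maximal and of minimal weight. This takes polynomial time \cite{Ed}.
\item Subtract the smallest weight found from the largest. The result is $\Lambda$.
\end{enumerate}

Step (2) can often be avoided.

\begin{corollary}[Bistability]\label{cor:bistable}
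For a phosphorylation network the following are equivalent: it admits two steady states; it admits two stable steady states; it has a contested form. In general, $\Lambda\le|C|+1$.
\end{corollary}

\begin{corollary}[Top and bottom forms]\label{cor:top}
Assume that some form can be reached from every form along $E$-edges, and that some form can be reached from every form along $F$-edges. Then the maximal number of steady states is $2N-3$, and the maximal number of stable steady states is $N-1$.
\end{corollary}

\begin{remark}
The steady states in Theorem~\ref{thm:main}(ii) are hyperbolic. They therefore persist on an open set of parameters. They also persist when sufficiently slow reactions that respect the conservation laws are added, such as reverse catalysis or rebinding of products. We make no claim about the size of the parameter set, nor about upper bounds for the enlarged networks.
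\end{remark}

\section{Steady states of the reduced reaction network}\label{sec:reduced}

Define matrices $L_E,L_F$ by $(L_Xs)_i=\sum_jk_j^Xs_jp_{ji}^X-k_i^Xs_i$. The reduced network of \cite{SWF} has the ODE system
\begin{equation}\label{eq:reduced}
\dot s=(eL_E+fL_F)s,\qquad e=\frac{T_E}{1+\sum_i k_i^Em_i^Es_i},\qquad f=\frac{T_F}{1+\sum_i k_i^Fm_i^Fs_i},
\end{equation}
with conservation law $\sum_is_i=T_S$.

\begin{theorem}[Reduced network]\label{thm:reduced}
The maximal number of steady states of \eqref{eq:reduced}, over all rate constants and total amounts, is $2\lfloor\Lambda/2\rfloor+1$.
\end{theorem}

Hence the reduced network admits multiple steady states if and only if the original network does. The two maximal numbers agree for $\Lambda\le2$ and differ for every $\Lambda\ge3$. For large $\Lambda$, the reduced ODE system reaches only about half of the true maximum, although its graph determines that maximum exactly.

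\section{Relation to previous work}\label{sec:previous}

\subsection{Sequential mechanisms}
For the sequential distributive network, Wang and Sontag \cite{WS} proved the upper bound $2n-1$ and showed that $2\lfloor n/2\rfloor+1$ steady states occur. Our proof of Theorem~\ref{thm:main}(i) adapts their idea of combining a polynomial in $e/f$ with a parity count. The bound $2n-1$ was shown to be attained for $n=3,4$ in \cite{FHC}; see \cite{FHH} for a recent account. Feliu, Rendall and Wiuf \cite{FRW} obtained $\lfloor n/2\rfloor+1$ stable steady states by working with \eqref{eq:reduced} and lifting to the full system. Theorem~\ref{thm:reduced} explains why this route cannot give the full number.

The processive network is globally convergent \cite{CS15}. The mixed two-site network has a unique steady state, which may be unstable \cite{CMS}. Neither network has a contested form. The role of competition for the enzymes in two-site bistability was pointed out in \cite{MHK}.

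\subsection{Arbitrary order}
Thomson and Gunawardena \cite{TG} allowed arbitrary order and processivity, and reduced the steady state problem to two equations in $e$ and $f$, whose degree can grow with the number of forms. The parameterisation in Proposition~\ref{prop:elim}(i) is of this known kind; see also \cite{FW,SWF}. They gave evidence that the number of stable states can grow linearly in $n$.

Owen and Horowitz \cite{OH} showed that the response of a linear kinetic scheme with $n$ binding sites can be as sharp as that of a Hill function with exponent $2^n-1$. The same exponent appears here, as the spread of the $n$-cube. Their schemes have a unique steady state. We are not aware of an earlier lower bound on multistability, for one kinase and one phosphatase, that grows faster than linearly in $n$.

\section{Mechanisms with $n$ sites}\label{sec:examples}

\begin{example}[Fixed order]
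If the sites are phosphorylated one at a time in a fixed order, and dephosphorylated in the reverse order, then $\mmG$ is a path with $n+1$ nodes. Thus $\Lambda=n$, and the maximal numbers are $2n-1$ and $n$. If both enzymes use the same order, then $\mmG$ is a directed cycle with $2n$ nodes. In this case $\Lambda=1$ and the steady state is unique.
\end{example}

\begin{example}[Any order]
If each enzyme can modify any available site, one at a time, then $\mmG$ is the $n$-cube. By Corollary~\ref{cor:top}, the maximal numbers are $2^{n+1}-3$ and $2^n-1$. Ten sites thus allow $1023$ stable steady states. The numbers do not change if processive steps are added.
\end{example}

\begin{example}[Partial order]
Suppose that the sites are partially ordered, that the forms are the down-sets of this order, and that the enzymes add or remove single sites whenever the result is again a down-set. By Corollary~\ref{cor:top}, the maximal number of stable steady states is the number of nonempty down-sets.
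\end{example}

\section{Proofs}\label{sec:proofs}

The proofs are given in the order of the statements.

\subsection{Elimination of variables}

\begin{proof}[Proof of Proposition~\ref{prop:durations}: \textbf{Durations}]
We treat $X=E$; for $F$, reverse the heights. Call $Y$ an \emph{entry} of $S_i$ if $S_i+E\rightleftharpoons Y$ is in the network, and give it the height $H_i$. If an entry of $S_j$ can be reached from an entry of $S_i$ through intermediates, then $i=j$ or $i\to j$ is an $E$-edge, because binding is reversible. In particular, an entry belongs to only one form, and heights never decrease during an encounter.

For an entry $Y$, let $\theta^0_Y\ge0$ be the expected gain in height from $Y$ until the next visit to an entry or the release of the enzyme. Put $\theta_Y^0=0$ for all other intermediates. Adding up the gains during an encounter gives $\sum_YN_{iY}\theta_Y^0=h_i^E$.

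Since $h_i^E>0$, each $S_i$, $i\in I_E$, has an entry $Y_i$ with $\theta^0_{Y_i}>0$. The matrix $(N_{iY_j})_{i,j\in I_E}$ is triangular with positive diagonal when the forms are ordered by height. Increase the coordinates of $\theta^0$ other than the $\theta^0_{Y_i}$ by a small positive number, and solve $\sum_YN_{iY}\theta_Y=m_i^E$ for the $\theta_{Y_i}$. For $m^E$ close to $h^E$, the solution is positive and close to $\theta^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elim}: \textbf{Elimination}]
(i) The steady state equations of the intermediates of $E$ have the unique solution $z_Y=\theta_Y\sum_iN_{iY}k_i^Ees_i$, and similarly for $F$. The equations of the forms then read $(eL_E+fL_F)s=0$. The equations of the enzymes follow from the conservation laws.

If $e=0$, then $z_E=0$ and $T_E=0$. Hence $e>0$, and in the same way $f>0$ and $s\neq0$. With $u=e/f$, the matrix $uL_E+L_F$ is the Laplacian of the strongly connected labelled digraph $\mmG$. By the matrix-tree theorem its kernel is spanned by $t(u)=(t_1(u),\dots,t_N(u))$. Writing $s=Jt(u)/e$, we obtain positivity, the parameterisation and \eqref{eq:totals}.

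For fixed $e,f$, the equations are linear in the other concentrations and have a one-dimensional solution space. Thus the kernel of the Jacobian has dimension at most three, and it equals the tangent space of the parameterised manifold. A steady state is nondegenerate exactly when this kernel meets the stoichiometric subspace trivially, that is, when \eqref{eq:totals} is regular.

(ii) The identity $(uL_E+L_F)t(u)=0$ reads
\begin{equation}\label{eq:balance}
x_i+y_i=\sum_j\big(x_jp_{ji}^E+y_jp_{ji}^F\big),\qquad i=1,\dots,N.
\end{equation}
Multiplying by $H_i$ and summing over $i$ gives \eqref{eq:omega}. By construction, the exponents of $u$ in the $x_i$ lie in $[0,\Lambda]$ and those in the $y_i$ lie in $[-1,\Lambda-1]$. All coefficients are nonnegative, so \eqref{eq:omega} forces all exponents into $[0,d]$. In particular $\Lambda\ge1$.

Some $t_i$ has degree $\Lambda$. For this index, $i\notin I_E$, so $i\in I_F$ and $\deg y_i=d$. Some $t_i$ is positive at $0$. For this index, $i\notin I_F$ and $x_i(0)>0$, so $\gamma(0)>0$. The remaining claims follow because $\alpha,\beta,\omega$ contain the same powers of $u$.
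\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}: \textbf{Spanning property}]
We first show that the $t_i$ are coprime for a dense set of $\rho$. Introduce a variable $v_j$ for each $j\in C$. Label the $E$-edges $j\to l$ with $j\in C$ by $v_jp_{jl}^E$, and every other $X$-edge by $p_{jl}^X$. Let $P_i(v)$ be the sum over $\Theta(i)$ of the products of these labels. Then $t_i(u)$ equals $P_i(u\rho)$ times a positive constant and a power of $u$.

For $j\in C$, the nonzero polynomial $P_j$ does not involve $v_j$. Therefore $P_1,\dots,P_N$ have no nonconstant common factor, and their common complex zero set is empty or has codimension at least two. The lines through the origin that meet this set outside the origin lie in a proper algebraic subset. For $\rho$ outside this subset, the $t_i$ have no common nonzero root. They have no common root at $0$ either.

Fix such a $\rho$. We now use an argument from Kronecker's theory of singular pencils \cite[Chapter XII]{Ga}. Write $t(u)=\sum_{l=0}^{\Lambda}t^{(l)}u^l$. Let $V\subseteq\R^N$ be the span of the $t^{(l)}$, and let $\dim V=r+1\le\Lambda+1$. We have
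\[
L_Ft^{(0)}=0,\qquad L_Ft^{(l)}=-L_Et^{(l-1)}\quad(1\le l\le\Lambda),\qquad L_Et^{(\Lambda)}=0 .
\]
Hence $V':=L_FV=L_EV$ has dimension at most $r$. Over $\R(u)$, the map $uL_E+L_F\colon V\to V'$ has a one-dimensional kernel, so $\dim V'=r$. By Cramer's rule this kernel contains a nonzero polynomial vector of degree at most $r$. That vector is a polynomial multiple of $t(u)$, since the $t_i$ are coprime. It follows that $r=\Lambda$.

The coefficient vectors of $L_Ft(u)$ span $V'$. Consequently, the entries of $L_Ft(u)/u$ span a space of polynomials of dimension $\Lambda=d+1$. These entries are linear combinations of the $y_i\in\mmP_d$, which proves the claim.
\end{proof}

\subsection{The upper bounds}\label{sub:upper}

The set of nonnegative states with given total amounts is compact, convex and forward invariant, and it has no steady state on its relative boundary. The Brouwer degree therefore gives the following standard fact \cite{CFMW}. If all steady states with these total amounts are nondegenerate, then
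\begin{equation}\label{eq:degree}
\sum_{\text{steady states}}\sign\det(-\mathrm{Jac})=1,
\end{equation}
where $\mathrm{Jac}$ is the Jacobian restricted to the stoichiometric subspace.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $u>0$ and put $f=T_F-J\beta$. The last expression in \eqref{eq:totals} then increases from $0$ to $\infty$, with positive derivative, as $J$ runs through $(0,T_F/\beta)$. Thus the equations for $T_F$ and $T_S$ have a unique positive solution $f(u),J(u)$, which is analytic in $u$. The steady states correspond to the positive zeros of
\[
\Psi(u)=uf(u)+J(u)\alpha(u)-T_E .
\]
As $u\to0$, we have $J\le T_ST_Fu/Q\to0$, so $\Psi\to-T_E$. As $u\to\infty$, the quotient $Q/(u\beta)$ has a positive limit. Since $T_S\ge (T_F-f)Q/(u\beta f)$, the function $f$ stays bounded away from zero, so $\Psi\to\infty$. Hence $\Psi$ has an odd number of positive zeros, counted with multiplicity.

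Consider the polynomial
\[
P(u,T)=(T-uT_F)\big[u(\alpha+\beta)(T_F\alpha-T\beta)+Q(\alpha-u\beta)\big]-T_Su(\alpha-u\beta)(T_F\alpha-T\beta).
\]
For $T=uf+J\alpha$ we have $T-uT_F=J(\alpha-u\beta)$ and $T_F\alpha-T\beta=f(\alpha-u\beta)$. Together with the equation for $T_S$, this gives $P(u,T_E+\Psi(u))=0$ for all $u>0$. Therefore $P(u,T_E)$ is the product of $\Psi$ and an analytic function.

The polynomial $P(u,T_E)$ has degree $2d+3$. Its leading term is that of $T_Fu^2Q\beta$, and its constant term is $T_EQ(0)\alpha(0)$. Both coefficients are positive, so it has a negative root. Thus $\Psi$ has at most $2d+2$ positive zeros with multiplicity, and by parity at most $2d+1=2\Lambda-1$.

Suppose that $r$ steady states are stable. They persist under small changes of the total amounts. By Sard's theorem and Proposition~\ref{prop:elim}(i), we may therefore assume that all steady states are nondegenerate. By \eqref{eq:degree} there are at least $2r-1$ of them, so $r\le\Lambda$.
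\end{proof}

\subsection{The bounds are attained}\label{sub:lower}

A rooted spanning tree has one outgoing edge at each node other than the root. Hence $n_+\le|I_E|$ and $n_-\ge|I_E\setminus C|-1$, which gives $\Lambda\le|C|+1$. If $i\in C$, then $x_i=\rho_iuy_i$ is not constant, so $d\ge1$. Therefore
\begin{equation}\label{eq:contested}
\Lambda\ge2\quad\Longleftrightarrow\quad C\ne\emptyset .
\end{equation}

We need three lemmas. The first one places the steady states.

\begin{lemma}\label{lem:root}
Let $d\ge1$, let $u_1,\dots,u_{2d+1}>0$, and put $U(u)=\prod_l(u-u_l)$. There are $R\in\mmP_d$ and $Z\in\mmP_{d+1}$ with $Z(0)>0$ and $uR^2-\omega Z=U$.
\end{lemma}

\begin{proof}
The polynomial $\omega$ has no root in $[0,\infty)$. The function $U(u)/u$ is holomorphic and nonzero at each root of $\omega$, and it is positive at the real ones. Choose holomorphic square roots of it near the roots of $\omega$, compatibly with complex conjugation. Hermite interpolation gives a real polynomial $R$ of degree less than $d$ such that $\omega$ divides $uR^2-U$. The quotient $Z$ has degree $d+1$, and $Z(0)=-U(0)/\omega(0)>0$.
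\end{proof}

The second lemma is a version of a standard fact on linear singular perturbations with several small parameters, cf.\ \cite{KK}. The superscripts $s$ and $f$ refer to a partition of the indices into slow and fast ones.

\begin{lemma}\label{lem:fast}
Let $A_n\to A$ be real square matrices. Let $D_n$ be positive diagonal matrices such that $D_n^s$ tends to a positive diagonal matrix $D^s$ and $D_n^f\to0$. Assume that $A^{ff}$ is Hurwitz, and that either $A^{ff}$ is Metzler or each $D_n^f$ is a multiple of the identity. Put
\[
A^*=(D^s)^{-1}\big(A^{ss}-A^{sf}(A^{ff})^{-1}A^{fs}\big).
\]
Let $c>0$ be such that $A^*$ has no eigenvalue on the line $\re\lambda=-c$. Then, for large $n$, $D_n^{-1}A_n$ has no eigenvalue on this line, and it has as many eigenvalues to the right of it as $A^*$, counted with multiplicity.
\end{lemma}

\begin{proof}
For large $n$, the matrix $M_n(\lambda)=(\lambda D_n^f-A_n^{ff})^{-1}$ exists and is uniformly bounded on $\re\lambda\ge-c-1$. In the Metzler case this follows from strict diagonal dominance, after scaling the columns by a positive vector $v$ with $A^{ff}v$ negative. In the other case it follows because the resolvent of a Hurwitz matrix is bounded on a half-plane $\re\lambda\ge-c'$ with $c'>0$.

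The eigenvalues of $D_n^{-1}A_n$ with $\re\lambda>-c-1$ are therefore the zeros of
\[
\det\big(\lambda D_n^s-A_n^{ss}-A_n^{sf}M_n(\lambda)A_n^{fs}\big).
\]
These zeros are uniformly bounded, and the function converges locally uniformly to $\det D^s\det(\lambda-A^*)$. The claim follows from Rouch\'e's theorem.
\end{proof}

The third lemma is the source of stability. Fix $b\in C$ and a tree in $\Theta(b)$. Let $\mmA$ be the set of nodes whose outgoing edge in this tree is an $E$-edge, and let $\mmB$ be its complement. Then $\mmA\subseteq I_E$ and $b\in\mmB\subseteq I_F$. For $\zeta\in\R^{\mmB}$ and $w\in\R^{\mmA\cup\{b\}}$, both extended by zero, put
\[
\Phi_i=\sum_j\big(w_jp_{ji}^E+\zeta_jp_{ji}^F\big)-w_i-\zeta_i,
\]
and consider the system
\begin{equation}\label{eq:slow}
h_i^F\dot\zeta_i=\Phi_i\quad(i\in\mmB),\qquad \Phi_i=0\quad(i\in\mmA),\qquad \sum_jh_j^Ew_j=0 .
\end{equation}
The matrix $P_{\mmA}=(p^E_{ij})_{i,j\in\mmA}$ is triangular when ordered by height, with diagonal entries less than one. Hence $I-P_\mmA^t$ has a nonnegative inverse. For $\zeta=0$, the equations $\Phi_i=0$, $i\in\mmA$, thus make $w$ a multiple of a nonzero nonnegative vector, and the last equation forces $w=0$. It follows that the algebraic equations in \eqref{eq:slow} determine $w$ from $\zeta$. So \eqref{eq:slow} is a linear system $\dot\zeta=B\zeta$.

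\begin{lemma}\label{lem:slow}
The heights can be chosen such that $0$ is an eigenvalue of $B$ of algebraic multiplicity two, and all other eigenvalues have negative real part.
\end{lemma}

\begin{proof}
Take pairwise distinct heights $H^0$. The words above and below refer to them. For $\eta>0$, the numbers
\[
H_i=\sign(H_i^0-H_b^0)+\eta H_i^0
\]
are again pairwise distinct heights. We show that they work for small $\eta$.

Put $\ell_0=\sum_{\mmB}h_i^F\zeta_i$ and $\ell_1=\sum_{\mmB}H_ih_i^F\zeta_i$. We have $\sum_i\Phi_i=0$ and $\sum_iH_i\Phi_i=\sum_jh_j^Ew_j-\ell_0$. Hence $\dot\ell_0=0$ and $\dot\ell_1=-\ell_0$. The forms $\ell_0,\ell_1$ are linearly independent, because $\mmB$ contains both $b$ and the highest node, which is not in $I_E$. It therefore suffices to show that $B$ is Hurwitz on the invariant subspace $\ell_0=\ell_1=0$.

Suppose that this fails along a sequence $\eta\to0$. Take eigenvalues $\lambda$ with $\re\lambda\ge0$ and complex eigenvectors in this subspace, normalised so that $(\zeta,w)$ has norm one. Passing to a subsequence, we may assume that $(\zeta,w)$ converges, that each $1/(1+\lambda h_i^F)$ converges to some $g_i$ with $|g_i|\le1$, and that $\lambda$ either converges or tends to infinity. From now on $(\zeta,w)$ denotes the limit. Let $q_i^X=\lim h_i^X$. Then:
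\begin{itemize}
\item $q_b^E>0$ and $q_b^F>0$;
\item $q_i^E=0$ for $i$ above $b$, and $q_i^F=0$ for $i$ below $b$;
\item for $i$ above $b$, $q_i^F>0$ if and only if $i$ has an $F$-edge to a node that is not above $b$.
\end{itemize}
The equations $\ell_1=0$ and $\ell_0=0$ give in the limit
\begin{equation}\label{eq:limit}
\sum_{i\in\mmB\text{ above }b}q_i^F\zeta_i=0,\qquad \zeta_b=0 .
\end{equation}

Put $v_i=w_i$ for $i\in\mmA\cup\{b\}$ and $v_i=\zeta_i$ otherwise, so that $v\ne0$. Let $\Pi$ be the stochastic matrix whose $i$th row is that of $p^E$ for $i\in\mmA\cup\{b\}$, and that of $p^F$ otherwise. By the choice of $\mmA$, the Markov chain $\Pi$ reaches $b$ from every node. From \eqref{eq:slow} we obtain
\begin{equation}\label{eq:v}
v_i=(\Pi^tv)_i\quad(i\in\mmA),\qquad v_i=g_i(\Pi^tv)_i\quad(i\in\mmB\setminus\{b\}),\qquad \sum_{i\in\mmA\cup\{b\}}q_i^Ev_i=0 .
\end{equation}
In particular $|v_i|\le(\Pi^t|v|)_i$ for $i\ne b$. Every principal submatrix of $\Pi$ that omits $b$ has spectral radius less than one. Consequently, if $b\notin O\subseteq\{1,\dots,N\}$ and $v_j\Pi_{ji}=0$ for all $j\notin O$ and $i\in O$, then $v$ vanishes on $O$.

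Assume first that $|\lambda|\to\infty$. Then $g_j=0$, and so $v_j=0$, for every $j\in\mmB\setminus\{b\}$ with $q_j^F>0$. The chain can enter the set of nodes below $b$ only from such a node $j$. Hence $v$ vanishes below $b$. The last equation in \eqref{eq:v} now gives $v_b=0$. Taking for $O$ all nodes other than $b$, we get $v=0$, a contradiction.

Assume next that $\lambda\to\lambda_0$. Since $\zeta_b=0$, the equation for $b$ in \eqref{eq:slow} gives $v_b=(\Pi^tv)_b$. Thus $|v|\le\Pi^t|v|$ at every node. Both sides have the same sum, so $|v|$ is a positive multiple of the unique stationary distribution of $\Pi$. Moreover, $|g_i|=1$ for all $i\in\mmB\setminus\{b\}$ in its support.

From $b$ the chain can move above $b$, and it must then return. The support therefore contains a node $i\in\mmB$ above $b$ with $q_i^F>0$. For this node $|1+\lambda_0q_i^F|=1$, which forces $\lambda_0=0$. Then $v=\Pi^tv$, so $v$ itself is a nonzero multiple of the stationary distribution. This contradicts the first equation in \eqref{eq:limit}.
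\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix the branching probabilities. Suppose first that $\Lambda=1$. Fix the holding times, and take $T_S=1$, $T_E=T_F=M$ and $k_i^X=1/M$ for $i\in I_X$. As $M\to\infty$, the ODE system for the forms and the intermediates converges in $C^1$ to that of an irreducible Markov chain. Its stable steady state persists for large $M$, and it is the only one by part (i).

Now let $\Lambda\ge2$. By \eqref{eq:contested} we can fix $b$, $\mmA$, $\mmB$, and heights as in Lemma~\ref{lem:slow}. Choose $c>0$ such that the nonzero eigenvalues of $B$ have real part less than $-c$. We say that a matrix is \emph{good} if exactly two of its eigenvalues, counted with multiplicity, have real part greater than $-c$, and all others have real part less than $-c$. This is an open condition. Fix also distinct positive numbers $u_1,\dots,u_{2d+1}$.

For $a\ge0$, let $\Sigma_a$ be the following ODE system in the $s_i$ and the intermediates of $F$. The reactions of $F$ have mass-action kinetics, with $f=T_F-z_F$. The kinase contributes the term $eL_Es$ to $\dot s$, where
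\begin{equation}\label{eq:e}
e=\Big(a+\sum_ik_i^Eh_i^Es_i\Big)^{-1}.
\end{equation}
As in Proposition~\ref{prop:elim}, the positive steady states of $\Sigma_a$ with $\sum_is_i+z_F=T_S$ correspond to the positive solutions $(u,f,J)$ of
\begin{equation}\label{eq:three}
1=auf+J\omega,\qquad T_F=f+J\beta,\qquad T_S=J(\chi\omega+\beta)+\frac{J}{f}\Big(\delta+\frac{\gamma}{u}\Big)
\end{equation}
with $\chi=0$. The parameter $\chi$ is used in Step 3.

\medskip
\noindent\emph{Step 1: the steady states of $\Sigma_0$.}
Let $\rho$ be as in Proposition~\ref{prop:span}, and let $R,Z$ be as in Lemma~\ref{lem:root}. Put $\gamma_0=c_0\sum_{i\notin I_F}x_i$, where $c_0>0$ is chosen so that $\gamma_0(0)=Z(0)$. Then $W=(Z-\gamma_0)/u\in\mmP_d$. By Proposition~\ref{prop:span} we can write $R=\sum_{I_F}r_iy_i$ and $W=\sum_{I_F}r'_iy_i$.

Given $\nu>0$ and a sufficiently small $\varepsilon>0$, set $T_F=T_S=1+\nu$ and
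\[
m_i^F=\nu h_i^F+\varepsilon r_i,\qquad \frac1{k_i^F}=h_i^F-2\varepsilon r_i+\varepsilon^2r_i'\qquad(i\in I_F),
\]
\[
k_i^E=\rho_ik_i^F\quad(i\in C),\qquad \frac1{k_i^E}=\varepsilon^2c_0\quad(i\notin I_F).
\]
By Proposition~\ref{prop:durations}, $m^F$ is realised by holding times that are bounded by a constant times $\nu$. By \eqref{eq:abcd} and \eqref{eq:omega},
\[
\beta=\nu\omega+\varepsilon R,\qquad\delta=\omega-2\varepsilon R+\varepsilon^2W,\qquad\gamma=\varepsilon^2\gamma_0 .
\]
For $a=\chi=0$, the first two equations in \eqref{eq:three} give $J=1/\omega$ and $f=1-\varepsilon R/\omega$. Since $T_S-J\beta=f$, the difference between the two sides of the third equation is
\[
f-\frac{\delta+\gamma/u}{\omega f}
=\frac{\varepsilon^2\big(uR^2-\omega(uW+\gamma_0)\big)}{u\omega^2f}
=\frac{\varepsilon^2\,U(u)}{u\omega^2f}.
\]
For small $\varepsilon$, $f$ is positive at every $u_l$. Hence each $u_l$ gives a regular positive solution of \eqref{eq:three}.

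\medskip
\noindent\emph{Step 2: the Jacobians of $\Sigma_0$.}
We apply Step 1 along a sequence of parameters for which
\[
\nu\to0,\qquad\rho_b\to1,\qquad\rho_i\to\infty\quad(i\in C\cap\mmA),\qquad\rho_i\to0\quad(i\in C\cap\mmB,\ i\ne b).
\]
In each term we choose $\varepsilon$ last. We take it so small that $1/k_i^F\to h_i^F$ for $i\in I_F$, that $1/k_i^E\to0$ for $i\notin I_F$, and that $f\to1$ at every $u_l$. We claim that, far enough along the sequence, the Jacobian of $\Sigma_0$ is good at all $2d+1$ steady states.

Fix $u=u_l$. The binding rates $Jx_i(u)$ and $Jy_i(u)$ are bounded, by \eqref{eq:omega} and $J\omega=1$. It suffices to prove the claim along subsequences on which they converge, say to $\bar x_i$ and $\bar y_i$. The limits satisfy \eqref{eq:balance} and $\sum_ih_i^E\bar x_i=1$. From $x_i=\rho_iuy_i$ we get
\[
\bar y_i=0\quad(i\in\mmA),\qquad\bar x_i=0\quad(i\in\mmB\setminus\{b\}),\qquad\bar x_b=u\bar y_b .
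\]
If $\bar x_i+\bar y_i>0$ and $i\neq b$, then by \eqref{eq:balance} the same holds at the next node of the chosen tree. Hence $\bar x_b>0$.

Put $\theta_i=1/(k_i^Ee)$ for $i\in\mmA$ and $\theta_i=1/(k_i^Ff)$ for $i\in\mmB$. Write the variations of $s_i$ and $z_Y$ as $\theta_i\zeta_i$ and $\theta_Y\zeta_Y$. The linearised system takes the form $D_n\dot\zeta=A_n\zeta$, where $D_n$ is the diagonal matrix of the $\theta$'s. We have $\theta_i\to h_i^F$ for $i\in\mmB$. These are the slow indices. For $i\in\mmA$ and for the intermediates, the $\theta$'s tend to zero.

Let $\mu$ be the variation of $\log e$, and let $w_i$ be the variation of $k_i^Ees_i$. By \eqref{eq:e},
\[
\mu=-\sum_ih_i^Ek_i^Ee\,\theta_i\zeta_i,\qquad w_i=k_i^Ee\,\theta_i\zeta_i+\mu Jx_i(u),\qquad\sum_ih_i^Ew_i=0 .
\]
The factor $k_i^Ee\theta_i$ equals $1$ on $\mmA$, tends to $u$ at $b$, and tends to $0$ on the rest of $\mmB$. In particular, in the limit $w$ is supported on $\mmA\cup\{b\}$. The variation of $f$ is $-\sum_Y\theta_Y\zeta_Y$, whose coefficients tend to zero. The variation of $k_i^Ffs_i$ therefore tends to $\zeta_i$ for $i\in\mmB$, and to $0$ for $i\in\mmA$. The variation of the rate of a reaction with reactant $Y$ is $\zeta_Y$ times its branching probability. Thus $A_n$ converges to a matrix $A$.

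We show that $A^{ff}$ is Metzler and Hurwitz. It is block triangular with a nonnegative off-diagonal block, because the limit equations of the intermediates do not involve the $\zeta_i$, $i\in\mmA$. The block of the intermediates is $P_0^t-I$, where $P_0$ is the matrix of branching probabilities between intermediates of $F$. This block is Metzler, and it is Hurwitz since every intermediate leads to a release. The block of $\mmA$ is
\[
P_\mmA^t-I+\xi\,(h_\mmA^E)^t,\qquad \xi_i=\bar x_i-\sum_j\bar x_jp_{ji}^E=\sum_j\bar y_jp_{ji}^F\ge0\quad(i\in\mmA),
\]
where we used \eqref{eq:balance}. So it is Metzler as well. Since $(I-P_\mmA^t)\bar x_\mmA\ge\xi$, we have
\[
(h_\mmA^E)^t(I-P_\mmA^t)^{-1}\xi\le\sum_{i\in\mmA}h_i^E\bar x_i=1-h_b^E\bar x_b<1 .
\]
By the Sherman--Morrison formula, $I-P_\mmA^t-\xi(h^E_\mmA)^t$ has a nonnegative inverse. Hence this block is Hurwitz too.

To identify the matrix $A^*$ of Lemma~\ref{lem:fast}, set the right-hand sides of the fast equations to zero. The intermediates then release $S_i$ at the rate $\sum_{j\in\mmB}\zeta_jp_{ji}^F$. The equations of the forms, together with $\sum_ih_i^Ew_i=0$, become exactly \eqref{eq:slow}. Thus $A^*=B$, and the claim follows from Lemmas~\ref{lem:fast} and~\ref{lem:slow}. We fix one term of the sequence for which all $2d+1$ Jacobians are good.

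\medskip
\noindent\emph{Step 3: return to mass-action kinetics.}
The regular solutions of \eqref{eq:three} persist for small $a$ and $\chi$. Fix $a>0$ so small that the Jacobians of $\Sigma_a$ at the corresponding steady states are good.

By Proposition~\ref{prop:durations}, there are holding times for $E$ with $m^E=h^E$. In the original network, multiply these holding times by $\chi>0$, use the binding constants $k_i^E/(a\chi)$, and take $T_E=\chi$. Keep the parameters of $F$, and keep $T_F$ and $T_S$. Write the concentration of free kinase as $a\chi e$, and those of its intermediates as $\chi\tilde z_Y$. Then $ae+\sum_Y\tilde z_Y=1$, the binding rates are $k_i^Ees_i$, and \eqref{eq:totals} becomes \eqref{eq:three}. For small $\chi$, the network therefore has $2d+1$ nondegenerate steady states. By part (i) it has no others.

Eliminate $e$ and $f$ by the conservation laws. The parameter $\chi$ then appears in the ODE system only as a factor in front of the derivatives of the $\tilde z_Y$. For fixed positive $s$, the equations for the $\tilde z_Y$ describe an irreducible Markov chain on the states of the kinase, with total mass one. Their Jacobian with respect to $\tilde z$ is thus Hurwitz. Substituting their steady state into the other equations gives $\Sigma_a$. By Lemma~\ref{lem:fast}, the Jacobians at the $2d+1$ steady states are good for small $\chi$.

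Fixing $T_S$ removes one zero eigenvalue. On the stoichiometric subspace, each Jacobian therefore has exactly one eigenvalue with real part at least $-c$. This eigenvalue is real and nonzero, and it is negative exactly when $\det(-\mathrm{Jac})>0$. By \eqref{eq:degree}, it is negative at $d+1=\Lambda$ steady states and positive at the other $\Lambda-1$.
\end{proof}

Corollary~\ref{cor:bistable} follows from Theorem~\ref{thm:main}, \eqref{eq:contested} and the bound preceding it. In Corollary~\ref{cor:top}, there is a rooted spanning tree consisting of $E$-edges and one consisting of $F$-edges, so $\Lambda=N-1$.

\subsection{The reduced reaction network}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}: \textbf{Reduced network}]
A steady state of \eqref{eq:reduced} has the form $s=T_St(u)/Q(u)$ with $u=e/f$. For a point of this form, $e=T_EQ/(Q+T_S\alpha)$ and $f=T_FQ/(Q+T_Su\beta)$. The steady states therefore correspond bijectively to the positive roots of
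\begin{equation}\label{eq:redpoly}
(T_Fu-T_E)Q+T_Su\,(T_F\alpha-T_E\beta).
\end{equation}
This polynomial has degree $\Lambda+1$, a positive leading coefficient and a negative constant term. The number of its positive roots, with multiplicity, is odd, and hence at most $2\lfloor\Lambda/2\rfloor+1$. This also settles the case $\Lambda=1$.

Let $\Lambda\ge2$. Fix the branching probabilities and the $k_i^X$, with $\rho$ as in Proposition~\ref{prop:span}. This fixes $Q$ and $\omega$. Let $U$ be a monic polynomial of degree $\Lambda+1$ with $2\lfloor\Lambda/2\rfloor+1$ distinct positive roots and, if $\Lambda$ is odd, one negative root. Then $U(0)<0$. Choose $T_E,T_F>0$ such that $(T_Fu-T_E)Q$ has the same constant term and the same leading term as $U$. Then $U-(T_Fu-T_E)Q=uR$ with $R\in\mmP_d$. By Propositions~\ref{prop:durations} and~\ref{prop:span}, for large $T_S$ there are holding times with
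\[
\alpha=\frac{\omega}{T_F},\qquad\beta=\frac{\omega-R/T_S}{T_E}.
\]
With this choice, \eqref{eq:redpoly} equals $U$.
\end{proof}

\end{document}
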